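\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincoro}[maintheorem]{Corollary}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\BB}{\mathcal B}
\newcommand{\bN}{\overline N}
\newcommand{\wF}{\widetilde F}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\inj}{\mathrm{inj}}
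\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Prob}{\mathrm{Prob}}

\title{Equidistribution of balls and horospherical measures\\ in foliated bundles with homogeneous fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let the fundamental group of a closed negatively curved manifold act on a finite volume quotient of a simple Lie group through a Zariski dense representation, or on a torus by strongly irreducible and proximal automorphisms. We prove that every infinite orbit, ordered by Riemannian distance and weighted by a H\"older potential, equidistributes towards the Haar measure. No averaging over the radius is needed. We deduce that large balls equidistribute in every leaf of the suspended foliation. For compact fibers we classify the invariant measures of the foliated horospherical foliation, under a condition on the length spectrum which cannot be dropped. Over a hyperbolic surface this is an analogue of Ratner's theorem for foliated horocycle flows which are not homogeneous.
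\end{abstract}

\section{Introduction}

\paragraph{Averages over large balls.} Let $M$ be a closed connected manifold of negative sectional curvature, $N$ its universal cover, $\Gamma=\pi_1(M)$ and $o\in N$. Let $F:T^1M\to\R$ be a H\"older potential with pressure $P>0$ and lift $\wF$. Put $\kappa(y,z)=\exp\int_y^z\wF$, the integral being taken along the directed geodesic. The case $F=0$ is that of uniform weights.

An action $\rho$ of $\Gamma$ on a space $X$ gives two families of averages. The first lives on $X$:
$$\theta_{R,x}=\frac{\sum_{d(o,\gamma o)\le R}\kappa(o,\gamma o)\,\delta_{\rho(\gamma)^{-1}x}}{\sum_{d(o,\gamma o)\le R}\kappa(o,\gamma o)}.$$
The second lives on the foliated bundle $E=(N\times X)/\Gamma$. It is the probability measure $\Theta_{R,x}$ proportional to the image of $\kappa(o,z)\,d\Leb(z)$, restricted to $B(o,R)$, by the map $z\mapsto[z,x]$. It plays the part of a Birkhoff average in the leaf of $[o,x]$.

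One wants the limits as $R\to\infty$, for \emph{every} $x$. For projective actions on $\mathbb{CP}^1$ without invariant measure they were found by Bonatti and G\'omez-Mont \cite{BG} and by Alvarez \cite{Al2}. The densities of the limit along the leaves are the $F$-harmonic functions studied in \cite{Al1}. These results rest on the contraction of the fibers.

\paragraph{Homogeneous fibers.} We treat a situation of the opposite kind, where the action preserves a volume and is expanding on average. We call $\rho$ a \emph{homogeneous action} in each of the following cases.
\begin{itemize}
\item[(a)] $X=G/\Lambda$, where $G$ is a connected noncompact Lie group with finite center and simple Lie algebra, $\Lambda$ is a lattice, and $\rho:\Gamma\to G$ is such that $\Ad\,\rho(\Gamma)$ is Zariski dense in $\Ad\,G$. We let $V$ be the Lie algebra of $G$, with the adjoint action.
\item[(b)] $X=\T^d$ with $d\ge2$, and the image of $\rho:\Gamma\to SL_d(\Z)$ is strongly irreducible on $V=\R^d$ and contains a proximal element.
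\end{itemize}
The representation need not be faithful or discrete. Let $m_X$ be the Haar probability measure. For $x\in X$ put $m_x=m_X$ if the orbit of $x$ is infinite, and let $m_x$ be the uniform measure on the orbit otherwise.

\paragraph{A theorem \`a la Benoist--Quint.} Our first two results solve both problems for these actions. We denote by $h_0^F$ the $F$-harmonic function of $M$, which is unique up to a factor \cite[Theorem B]{Al1}.

\begin{maintheorem}[Equidistribution of orbits]\label{A}
Let $M$ be a closed negatively curved manifold, $F$ a H\"older potential of positive pressure and $\rho$ a homogeneous action of $\pi_1(M)$ on $X$. For every $x\in X$, the measures $\theta_{R,x}$ converge to $m_x$ as $R\to\infty$.
\end{maintheorem}

\begin{maintheorem}[Equidistribution of leaves]\label{B}
Under the same hypotheses, for every $x\in X$, the measures $\Theta_{R,x}$ converge to the probability measure on $E$ whose lift to $N\times X$ is proportional to $(h_0^F\,\Leb)\otimes m_x$.
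\end{maintheorem}

\paragraph{A theorem \`a la Ratner.} Let $\HH\simeq N(\infty)\times\R$ be the space of horospheres of $N$, and $\nu$ the Ledrappier measure of $F$ on $N(\infty)$. For $\gamma\ne e$ let $\ell(\gamma)$ be its translation length in $N$, and $\chi(\gamma)$ the logarithm of its spectral radius on $V$. We call $\rho$ \emph{resonant} if the ratio $\chi(\gamma)/\ell(\gamma)$ does not depend on $\gamma$.

\begin{maintheorem}[Classification of horospherical measures]\label{C}
Let $\rho$ be a homogeneous action on a compact space $X$. Assume that $\rho$ is not resonant, or that it has no finite orbit. Then every $\Gamma$-equivariant measurable map $(\HH,\nu\otimes dt)\to\Prob(X)$ is almost everywhere constant. Its value is a countable convex combination of the measures $m_x$, $x\in X$.
\end{maintheorem}

The unstable horospheres lift to a foliation of $\widehat E=(T^1N\times X)/\Gamma$, the \emph{foliated horospherical foliation}. When $M$ is a hyperbolic surface, $PSL_2(\R)$ acts on $\widehat E$ and the leaves are the orbits of the foliated horocycle flow.

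\begin{maincoro}\label{D}
\begin{enumerate}
\item Under the hypotheses of Theorem \ref{C}, every transverse invariant measure of the foliated horospherical foliation is the product of a transverse Margulis measure by a convex combination of the measures $m_x$.
\item Let $M$ be a hyperbolic surface, uniformized by $j:\Gamma\to PSL_2(\R)$, and let $X=G/\Lambda$ be compact. Assume that $\Ad\,\rho$ is not isomorphic to $\Ad\,j$. Then every probability measure invariant by the foliated horocycle flow is a convex combination of the measures $\mathrm{Liouville}\otimes m_x$. In particular it is $PSL_2(\R)$-invariant.
\end{enumerate}
\end{maincoro}

The case excluded in the second item is the homogeneous one. It is governed by Ratner's theorem \cite{Ra}, and other measures can occur there (see \S\ref{examples}).

\paragraph{Earlier work.} When $\Gamma$ is a lattice in a Lie group to which $\rho$ extends, equidistribution along balls can be deduced from Ratner's theory; see \cite{GW}. That theory does not apply in variable curvature, or to representations which do not extend. For arbitrary measure preserving actions, Bowen and Nevo \cite{BN} obtained almost everywhere convergence for certain weights on shells. Such a statement gives no information on a prescribed point. For cocycles over $SL_2(\R)$-actions with projective fibers, see \cite{BEW}.

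For random walks on homogeneous spaces, Benoist and Quint \cite{BQ1,BQ3} classified stationary measures and proved equidistribution in the Ces\`aro sense; see also \cite{EL}, and \cite{PS} for Markov chains. In our setting stationary measures correspond to maps which do not depend on the $\R$-coordinate of $\HH$. Removing that dependence is the content of Theorem \ref{C}, and it is what allows us not to average over the radius.

The deep input of our proof is the effective equidistribution of random walks. It is due to Bourgain, Furman, Lindenstrauss and Mozes \cite{BFLM} in case (b), and to B\'enard and He \cite{BH1,BH2} in case (a), where we quote the preprint \cite{BH2}. To use it we need a random walk adapted to $F$, which we build by the method of Connell and Muchnik \cite{CM}; an exponential moment was obtained for Patterson--Sullivan measures in the appendix of \cite{LNP}. We also use the Margulis functions of \cite{EM,BQ2}.

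A Riemannian sphere is not the law of a random walk at a fixed time, but a conditioned one. The new steps deal with this conditioning. The first is a criterion for a horospherical measure to be the Haar measure (Proposition \ref{key}). The second is a maximum principle which excludes concentration at a prescribed radius (Lemma \ref{max}). We obtain no rate of convergence, and we leave open Theorem \ref{C} for noncompact fibers.

\paragraph{Outline of the paper.} Section \ref{s2} introduces horospherical measures and the random walk. Section \ref{s3} collects what we need about this walk on the fiber. In Section \ref{s4} we derive Theorems \ref{A} and \ref{B} from two propositions, which are proved in Section \ref{s5}. Theorem \ref{C} and Corollary \ref{D} are proved in Section \ref{s6}. The walk is constructed in the Appendix.

\section{Gibbs kernel and horospherical measures}\label{s2}

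\subsection{Weights and distortion}

After rescaling the metric and the potential we assume that $M$ has diameter less than $1/2$. The letters $c,C$ denote positive constants which may change from line to line, and $a\lesssim b$ means $a\le Cb$. Put $\bN=N\cup N(\infty)$, $|z|=d(o,z)$ and $|g|=|go|$. Let $(\cdot|\cdot)$ be the Gromov product at $o$, extended to $\bN$; inside it we write $g$ for $go$. Set
$$w(y,z)=\exp\int_y^z(\wF-P),\qquad W(g)=w(go,o),\qquad A_R=\{g:R-1<|g|\le R\}.$$

We use three standard facts; see \cite[Chapter 3]{PPS} and \cite[Sections 2 and 3]{Al1}.
\begin{itemize}
\item[(W1)] If $p$ is at bounded distance from $[y,z]$ then $w(y,z)\asymp w(y,p)w(p,z)$. Moreover $w(y,z)\lesssim e^{-c\,d(y,z)}$.
\item[(W2)] There is $\alpha>0$ such that, if $s=(z|z')-\max\{(y|z),(y|z')\}\ge0$, then
$$\Big|\log\frac{w(z,y)\,w(z',o)}{w(z,o)\,w(z',y)}\Big|+\big|(y|z)-(y|z')\big|\lesssim e^{-\alpha s}.$$
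\item[(W3)] $W(A_R)\asymp1$ for $R\ge1$. For $z\in\bN$ and $T\ge 0$, both $\nu\{\xi:(\xi|z)\ge T\}$ and $W\{g\in A_R:(g^{-1}|z)\ge T\}$ are $\lesssim e^{-cT}$.
\end{itemize}
The decay in (W1) holds because $\int F<P$ for every invariant probability measure of the geodesic flow, the equilibrium state having positive entropy. Fact (W2) is the usual distortion estimate, and (W3) follows from the shadow lemma and (W1).

For $q\in N$ the function $k_q(z)=w(z,q)/w(z,o)$ extends continuously to $\bN$. On $N(\infty)$ it is the \emph{Gibbs kernel}. We write $k_g=k_{go}$. Ledrappier's measure $\nu$ is the probability measure such that $g_*\nu=k_g\nu$ for all $g\in\Gamma$, and $h_0^F(q)=\int k_q\,d\nu$.

\subsection{The space of horospheres}

The function $\sigma(g,z)=|g|-2(g^{-1}|z)$ is a continuous cocycle on $\Gamma\times\bN$. For $z\in N$ it equals $|gz|-|z|$. The group acts on $\bN\times\R$ by
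$$g(z,t)=(gz,t+\sigma(g,z)),$$
and the invariant subset $\HH=N(\infty)\times\R$ is the space of horospheres. We call $t$ the \emph{level}. The next statement follows from the mixing of Gibbs states; see \cite[Theorem 9.1 and Chapter 10]{PPS}.

\begin{theorem}\label{pps}
\begin{enumerate}
\item There is $c_0>0$ such that $\sum_gW(g)\delta_{(go,|g|-R)}$ converges vaguely to $c_0\,\nu\otimes dt$ as $R\to\infty$.
\item Every finite index subgroup of $\Gamma$ acts ergodically on $(\HH,\nu\otimes dt)$.
\end{enumerate}
\end{theorem}

From now on we write $gx$ for $\rho(g)x$.

\begin{defi}
A measure $m$ on $\HH\times X$ is \emph{horospherical} if $g_*m=k_gm$ for all $g\in\Gamma$, and if its projection $m_\HH$ to $\HH$ is at most $C\nu\otimes dt$. Its \emph{slices} are the projections $\lambda_j$ to $X$ of the restrictions of $m$ to $\{j-1<t\le j\}$, for $j\in\Z$.
\end{defi}

By disintegration, horospherical measures correspond to bounded equivariant maps from $\HH$ to finite measures on $X$. By Theorem \ref{pps}, $m_\HH$ is a multiple of $\nu\otimes dt$. For the same reason, the restriction of $m$ over a finite orbit is the product of $\nu\otimes dt$ by an invariant measure, since a finite index subgroup acts trivially on that orbit.

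\subsection{A random walk adapted to the potential}

\begin{proposition}\label{walk}
There is a probability measure $\mu$ on $\Gamma$, with full support, $\mu(e)\ge1/2$ and a finite exponential moment, such that
$$\sum_g\mu(g)k_g=1\ \text{ on }N(\infty),\qquad \GG(g):=\sum_{n\ge0}\mu^{*n}(g)\asymp W(g).$$
\end{proposition}

The proof is in the Appendix. The first identity shows that \emph{every horospherical measure is $\mu$-stationary}. By the exponential moment we can fix $D$ such that
\begin{equation}\label{ld}
\mu^{*k}\{|g|>Dn\}\lesssim e^{-n}\qquad(k\le n).
\end{equation}
On any $\Gamma$-set we write $\PP f(y)=\sum_a\mu(a)f(ay)$. Since $\mu(e)\geq 1/2$, we have $\PP^if\le2^n\PP^nf$ for $f\ge0$ and $i\le n$.

For $(z,t)\in\bN\times\R$ define a measure on $\Gamma$ by
$$\GG_{z,t}(g)=\GG(g)\,\one\{-1<t+\sigma(g,z)\le0\}.$$
It counts the visits to the levels $(-1,0]$ of the walk started at $(z,t)$. Note that $\GG_{o,-R}\asymp W\one_{A_R}$.

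\begin{lemma}\label{green}
\begin{enumerate}
\item $\GG_{z,t}\{g:(g^{-1}|z)\ge L\}\lesssim e^{-cL}$ for $L\ge0$. In particular $\GG_{z,t}(\Gamma)\lesssim1$, and $\GG_{z,t}(\Gamma)\lesssim e^{-ct}$ for $t\ge0$.
\item Let $E_1,\dots,E_K\subset\Gamma$ be disjoint, let $z_i\in\bN$, and let $t_1,\dots,t_K$ lie in an interval of length $T\ge1$. Then $\sum_i\GG_{z_i,t_i}(E_i)\lesssim T+\log K$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\GG_{z,t}(g)>0$ and $i\le(g^{-1}|z)<i+1$, then $|g|=2i-t+O(1)$. By (W3) these elements have mass $\lesssim e^{-ci}$. Also $\GG_{z,t}(g)>0$ forces $(g^{-1}|z)\ge t/2$. This proves the first item.

For the second, take $L=c^{-1}\log K$. The elements with $(g^{-1}|z_i)\ge L$ contribute $O(1)$ in total. For the others $|g|$ lies in a fixed interval of length $T+2L+1$, and each is counted at most once.
\end{proof}

\section{The random walk on the fiber}\label{s3}

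We give $X$ the flat metric, or the quotient of a right invariant metric of $G$. Let $\|g\|$ be the norm of $g$ acting on $V$. Then $g$ is $\|g\|$-Lipschitz on $X$, and $\log\|g^{\pm1}\|\lesssim|g|$. Let $\inj(x)$ be the minimum of $1$ and the injectivity radius at $x$. Let $\|f\|_\Lip$ be the sum of $\sup|f|$ and the Lipschitz constant of $f$. In case (b), $\exp(v)x$ means $x+v$. In both cases $g\exp(v)x=\exp(gv)gx$.

\subsection{Effective equidistribution}

The image of $\mu$ by $\rho$ has a finite exponential moment and its support is $\rho(\Gamma)$. So the two following theorems apply to it.

\begin{theorem}[B\'enard--He \cite{BH2}]\label{bh}
In case (a), for every $\tau\in(0,1]$ there is $\eps>0$ such that the following holds for small $\delta$. Let $\lambda\in\Prob(X)$ satisfy $\lambda(B(y,r))\le r^\tau$ for all $y\in X$ and $r\in[\delta,\delta^\eps]$. Then for $n\ge|\log\delta|$ and $\|f\|_\Lip\le1$,
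$$|\lambda(\PP^nf)-m_X(f)|\le\delta^\eps+\lambda\{\inj\le\delta^\eps\}.$$
\end{theorem}

\begin{theorem}[Bourgain--Furman--Lindenstrauss--Mozes {\cite[Theorem A]{BFLM}}]\label{bflm}
In case (b) there are $c_1,C_1>0$ with the following property. Let $x\in\T^d$, $a\in\Z^d\setminus\{0\}$, $s>0$ and $n>C_1\log(2\|a\|/s)$. If the Fourier coefficient of $\mu^{*n}*\delta_x$ at $a$ has modulus greater than $2s$, then $x$ is within $e^{-c_1n}$ of a rational point of denominator less than $(2\|a\|/s)^{C_1}$.
\end{theorem}

We say that a family of measures $\lambda$ on $X$ is \emph{regular} if there are $C,\tau>0$ such that, for all members of the family, all $y\in X$ and all $r>0$,
$$\lambda(B(y,r))+\lambda\{\inj\le r\}\le Cr^\tau.$$

\begin{coro}\label{eff}
For every regular family of probability measures there is $c>0$ such that $|\lambda(\PP^nf)-m_X(f)|\lesssim e^{-cn}\|f\|_\Lip$, uniformly over the family.
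\end{coro}

\begin{proof}
In case (a) apply Theorem \ref{bh} with $\delta=e^{-n}$ and exponent $\min\{\tau/2,1\}$.

In case (b) take $s=e^{-\eps n}$ and $0<\|a\|\le e^{\eps n}$, with $\eps$ small. The exceptional points of Theorem \ref{bflm} lie in $e^{O(\eps n)}$ balls of radius $e^{-c_1n}$. Hence the Fourier coefficients of $\mu^{*n}*\lambda$ at these frequencies are $O(e^{-\eps n})$. It remains to approximate $f$ by its Fej\'er mean of degree $e^{\eps n/2d}$.
\end{proof}

\subsection{Expansion and correlations}

The action on $V$ is strongly irreducible, unbounded and of determinant one. By Furstenberg's theorem and the exponential moment, for every small $s>0$ there is $c>0$ such that
\begin{equation}\label{exp}
\sum_g\mu^{*n}(g)\|gv\|^{-s}\lesssim e^{-cn}\|v\|^{-s}\qquad(v\ne0);
\end{equation}
see \cite[Lemma 4.2]{EM}. The same holds in the dual representation.

A \emph{test function} will be a function $f_0-m_X(f_0)$ with $f_0\in C_c^\infty(X)$ in case (a), and a nontrivial character in case (b).

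\begin{lemma}\label{corr}
Let $f$ be a test function. For $E\subset\Gamma$, the function $\sum_{g\in E}\mu^{*n}(g)f\circ g$ has norm $\lesssim e^{-cn}$ in $L^2(m_X)$, with constants independent of $E$.
\end{lemma}

\begin{proof}
It is enough to bound $\sum_g\mu^{*n}(g)|\langle f\circ g,f\circ g'\rangle|$ uniformly in $g'$.

In case (a) the scalar product is $\lesssim\|gg'^{-1}\|^{-s}$ for small $s$, by the decay of matrix coefficients \cite[Section 3]{KM}. Choose a unit vector $v_0$ with $\|g'^{-1}v_0\|\ge1$, and apply \eqref{exp} to $g'^{-1}v_0$.

In case (b) let $a$ be the frequency of $f$. The scalar product vanishes unless $(g^{\top})^{-1}a'=a$, where $a'=g'^{\top}a$ is a nonzero integer vector. Apply \eqref{exp} to $a'$ in the dual representation.
\end{proof}

\subsection{Margulis functions}

A function $\varphi\ge1$ on a $\Gamma$-set is a \emph{Margulis function} if $\PP^{n_0}\varphi\le a\varphi+C$ for some $n_0$ and some $a<1$. Then $\PP^n\varphi\lesssim e^{-cn}\varphi+1$ for all $n$. There is a locally bounded Margulis function $\varphi_0$ on $X$ which tends to infinity at infinity \cite{EM,BQ2}. If $X$ is compact we take $\varphi_0=1$.

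\begin{lemma}\label{pairs}
We have $\inj^{-1}\lesssim\varphi_0^C$. For $s$ small and $A$ large, $\varphi_1(x,x')=d(x,x')^{-s}+A\varphi_0(x)$ is a Margulis function on the set of pairs of distinct points.
\end{lemma}

\begin{proof}
Take $n=\lceil C\log\varphi_0(x)\rceil+C$, so that $\PP^n\varphi_0(x)$ is bounded. By Markov's inequality and \eqref{ld}, some $g$ with $|g|\le Dn$ sends $x$ into a fixed compact set. Thus $\inj(x)\gtrsim\|g\|^{-1}\gtrsim\varphi_0(x)^{-C}$.

Let $g\in\Gamma$. If $d(x,x')\le c\,\inj(x)\|g\|^{-1}\|g^{-1}\|^{-1}$, then $x'=\exp(v)x$ with $\|v\|\asymp d(x,x')$, and $d(gx,gx')\asymp\|gv\|$. Otherwise $d(gx,gx')\gtrsim e^{-C|g|}\inj(x)$. For small $s$, \eqref{exp} therefore gives
$$\PP^n(d^{-s})(x,x')\le Ce^{-cn}d(x,x')^{-s}+C_n\varphi_0(x).$$
Choose $n$ large, and then $A$ large compared with $C_n$.
\end{proof}

The next lemma passes from the time of the walk to the Riemannian radius.

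\begin{lemma}\label{transfer}
If $\varphi$ is a Margulis function on a $\Gamma$-set $Y$, there is $\eps>0$ such that
$$\sum_{g\in A_R}W(g)\,\varphi(gy)^{1/2}\lesssim1+e^{-\eps R}\varphi(y)^{1/2}.$$
\end{lemma}

\begin{proof}
Choose $n$ with $\PP^n\varphi\le\varphi/16+C$, and then $\eps$ with $\sum\mu^{*n}(g)e^{2\eps|g|}\le4$. On $\bN\times\R\times Y$ put $\Psi=e^{-\eps|t|}\varphi^{1/2}$. The Cauchy--Schwarz inequality gives $\PP^n\Psi\le\Psi/2+Ce^{-\eps|t|}$. By Lemma \ref{green}, $\sum_k\PP^k(e^{-\eps|t|})$ is bounded. Hence $\sum_k\PP^k\Psi\lesssim\Psi+1$. Evaluate this at $(o,-R,y)$ and use $W\lesssim\GG$.
\end{proof}

\section{Reduction to a dimension estimate}\label{s4}

\subsection{Two propositions}

The first proposition recognizes the Haar measure among horospherical measures.

\begin{proposition}[Key proposition]\label{key}
If the slices of a horospherical measure $m$ form a regular family, then $m=m_\HH\otimes m_X$.
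\end{proposition}

The second one produces regularity. Put $S_R^x=\sum_{g\in A_R}W(g)\delta_{gx}$, and let $Z_K$ be the set of points whose orbit has fewer than $K$ elements.

\begin{proposition}\label{dim}
There are $C,\tau>0$ with the following property. For every $\eta>0$ there is $K$ such that, for every compact set $\Omega\subset X\setminus Z_K$ and every $r>0$,
$$\limsup_{R\to\infty}\ \sup_{x\in\Omega,\,y\in X}S_R^x(B(y,r))\le Cr^\tau+\eta.$$
\end{proposition}

\subsection{Proof of Theorems \ref{A} and \ref{B}}

Fix $x\in X$ and consider the measures
$$m^R=\sum_gW(g)\,\delta_{(go,\,|g|-R,\,gx)}\quad\text{on }\bN\times\R\times X.$$
By Lemma \ref{transfer}, $S_R^x(\varphi_0^{1/2})$ is bounded. So no mass escapes in the direction of $X$, and by Theorem \ref{pps} any vague limit point $m$ projects to $c_0\nu\otimes dt$. Since $W(g^{-1}h)=k_g(ho)W(h)$, we have $g_*m^R=k_gm^R$. Thus $m$ is horospherical.

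Suppose that the orbit of $x$ is infinite. Proposition \ref{dim}, with $\Omega=\{x\}$ and $\eta$ arbitrary, gives $\lambda_j(B(y,r))\lesssim r^\tau$ for all $j$. The bound on $S_R^x(\varphi_0^{1/2})$ and Lemma \ref{pairs} give $\lambda_j\{\inj\le r\}\lesssim r^{c}$. Hence Proposition \ref{key} applies. If the orbit is finite we use instead the remark following the definition of horospherical measures. In both cases
\begin{equation}\label{limit}
m^R\longrightarrow c_0\,\nu\otimes dt\otimes m_x.
\end{equation}

Let $q\in N$, and let $f$ be bounded and continuous on $X$. The function $b_q(z)=d(z,q)-|z|$ extends continuously to $\bN$. Substituting $g=\gamma^{-1}$ we get
$$e^{-PR}\sum_{d(o,\gamma q)\le R}\kappa(o,\gamma q)f(\gamma^{-1}x)=\int k_q\,e^{P(t+b_q)}\,\one\{t+b_q\le0\}\,f\,dm^R.$$
By (W3) the very negative levels contribute little, uniformly in $R$. The set $\{t+b_q=0\}$ is null for the limit measure. So by \eqref{limit} the right hand side tends to $c_0P^{-1}h_0^F(q)\,m_x(f)$.

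For $q=o$ this is Theorem \ref{A}. In $E$ we have $[\gamma q,x]=[q,\gamma^{-1}x]$. Theorem \ref{B} follows by integrating over $q$ in a bounded fundamental domain, where the convergence is dominated.\hfill$\square$

\section{Proof of the two propositions}\label{s5}

\subsection{Proof of the key proposition}

We may assume that $m_\HH\le\nu\otimes dt$. Then, for every $g$, the measure $g_*m$ gives mass at most $1$ to each unit interval of levels.

\paragraph{An upper bound for the slices.} We claim that for every bounded Lipschitz function $u\ge0$, every $j$ and every $n\ge1$,
\begin{equation}\label{upper}
\lambda_j(u)\lesssim n\big(m_X(u)+e^{-cn}\|u\|_\Lip\big).
\end{equation}
Write $m=\sum_g\mu^{*n}(g)g_*m$. By \eqref{ld}, the terms with $|g|>Dn$ contribute $O(e^{-n}\sup u)$ to $\lambda_j(u)$. The other terms change the level by at most $Dn$, so they contribute at most $\sum_{|i-j|\le Dn+1}\lambda_i(\PP^nu)$. Complete each $\lambda_i$ to a probability measure by adding a multiple of a fixed smooth compactly supported measure. The family is still regular, and Corollary \ref{eff} gives \eqref{upper}.

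The factor $n$ is the price of prescribing the level. It will be absorbed by the exponential decay in Lemma \ref{corr}.

\paragraph{Separating the base from the fiber.} Let $\psi$ be a compactly supported function on $\HH$ which is Lipschitz for a visual metric, and let $f$ be a test function. We must prove that
$$J=\int\psi f\,dm=\sum_g\mu^{*n}(g)\int\psi(g(\xi,t))\,f(gx)\,dm(\xi,t,x)$$
vanishes. Each integral in the sum is bounded independently of $g$. Fix a large number $T$. Up to an error which tends to $0$ as $n\to\infty$, we may keep only the elements with $4T\le|g|\le Dn$.

Partition these elements into $O_T(n)$ cells $E$ such that, for $g,g'$ in the same cell,
$$\big||g|-|g'|\big|\le e^{-T},\qquad(g|g')\ge2T,\qquad(g^{-1}|g'^{-1})\ge2T.$$
Choose $g_E$ in each cell. Let $g\in E$ and suppose that $(g^{-1}|\xi)\le T$. By (W2), $\sigma(g,\xi)-\sigma(g_E,\xi)=O(e^{-cT})$. Moreover $(g\xi|g)=|g|-(g^{-1}|\xi)\ge3T$, and similarly for $g_E$ up to a constant, so $(g\xi|g_E\xi)\ge2T-C$. The remaining points $\xi$ have measure $\lesssim e^{-cT}$ by (W3). Therefore
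$$\iint|\psi(g(\xi,t))-\psi(g_E(\xi,t))|\,d\nu\,dt\lesssim e^{-cT}.$$
Put $f_E=\sum_{g\in E}\mu^{*n}(g)f\circ g$. Replacing $g$ by $g_E$ in the argument of $\psi$, we obtain
\begin{equation}\label{cells}
|J|\lesssim e^{-cT}+o(1)+\sum_E\ \sum_{|j|\le Dn+C}\lambda_j(|f_E|).
\end{equation}

\paragraph{End of the proof.} We have $\|f_E\|_\Lip\lesssim e^{Cn}$, and $m_X(|f_E|)\lesssim e^{-cn}$ by Lemma \ref{corr}. Apply \eqref{upper} to $|f_E|$ with $An$ in place of $n$, where $A$ is a large integer. This gives $\lambda_j(|f_E|)\lesssim ne^{-cn}$. The double sum in \eqref{cells} has $O_T(n^2)$ terms, so it tends to $0$. Letting $T\to\infty$ we get $J=0$.\hfill$\square$

\subsection{A maximum principle}

Let $Y$ be a $\Gamma$-set and $\BB$ a family of subsets of $Y$. For $B\in\BB$ and $(z,t,y)\in\bN\times\R\times Y$ put
$$h_B(z,t,y)=\GG_{z,t}\{g:gy\in B\},\qquad q(Y,\BB)=\limsup_{t\to-\infty}\ \sup_{B,z,y}h_B(z,t,y).$$

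\begin{lemma}\label{max}
Let $\Sigma\subset\Gamma$ be finite, $K\ge1$ and $\eps>0$. Suppose that for every $(z,y)$ there are $u_1,\dots,u_K\in\Sigma$ such that $\sum_ih_B(u_i(z,t,y))\le\eps K$ for all $t$ and $B$. Then $q(Y,\BB)\le\eps$.
\end{lemma}

\begin{proof}
The functions $h_B$ are uniformly bounded by Lemma \ref{green}, and $h_B=\PP h_B$ at levels $t\le-1$. Write $q=q(Y,\BB)$. Choose sets $B_n$, and points $p_n$ whose level tends to $-\infty$, with $h_{B_n}(p_n)\to q$. For each $a\in\Gamma$ we have $\limsup h_{B_n}(ap_n)\le q$. The $\mu$-average of these numbers tends to $q$, and $\mu$ has full support. So $h_{B_n}(ap_n)\to q$ for every $a$. As $\Sigma$ is finite, $Kq\le\eps K$.
\end{proof}

\begin{lemma}\label{atoms}
For every $\eps>0$ there are $K$ and $R_0$ such that $S_{R_0}^x(\{y\})\le\eps$ for all $x\notin Z_K$ and $y\in X$.
\end{lemma}

\begin{proof}
Let $T$ be large, and let $K$ be the number of $g$ with $|g|\le T/2$. Then $\log K\asymp T$. Put $Y=X\setminus Z_K$. We claim that for every $(z,y)\in\bN\times Y$ there are $u_1,\dots,u_K$, of length bounded in terms of $T$, such that the points $u_iy$ are distinct and the numbers $\sigma(u_i,z)$ lie in an interval of length $T$.

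Choose $v_1,\dots,v_K$ of word length less than $K$, for a fixed generating set, such that the points $v_iy$ are distinct. If some $v_iy$ is fixed by no nontrivial element of length at most $T$, then the elements $gv_i$ with $|g|\le T/2$ satisfy the claim.

Otherwise each $v_iy$ is fixed by some $\gamma_i\ne e$ with $|\gamma_i|\le T$. A point of $\bN$ cannot be close to both ends of the axis of $\gamma_i$. So, after replacing $\gamma_i$ by its inverse if necessary, $\sigma(\gamma_i^n,v_iz)\ge n\ell(\gamma_i)-C_T$ for all $n\ge0$. This sequence starts at $0$ and has increments at most $T$. Let $s=\max_i\sigma(v_i,z)$. For some bounded $n_i\ge0$, the element $u_i=\gamma_i^{n_i}v_i$ satisfies $\sigma(u_i,z)\in[s,s+T]$. Since $u_iy=v_iy$, the claim follows.

Let $\BB$ be the family of singletons. For $B\in\BB$ the sets $\{g:gu_iy\in B\}$ are disjoint. Lemmas \ref{green} and \ref{max} give $q(Y,\BB)\lesssim T/K$, which is arbitrarily small. Finally $S_R^x(\{y\})\lesssim h_{\{y\}}(o,-R,x)$.
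\end{proof}

\subsection{Proof of Proposition \ref{dim}}

Let $K$ and $R_0$ be given by Lemma \ref{atoms} for a small $\eps$. Since $\Omega$ is compact, it is enough to treat the points $x$ of a neighborhood of some $x_0\notin Z_K$. Call $a,a'\in A_{R_0}$ equivalent if $ax_0=a'x_0$. Each class has $W$-mass at most $\eps$. If the neighborhood is small, the numbers $\varphi_1(ax,a'x)$ are bounded on it for inequivalent $a,a'$.

By (W1), every $g\in A_{R+R_0}$ can be written $g=ba$ with $a\in A_{R_0}$, $|b|=R+O(1)$ and $W(g)\asymp W(b)W(a)$. Let $B$ be a ball of radius $r$. The Cauchy--Schwarz inequality in $b$ gives
$$S^x_{R+R_0}(B)^2\lesssim\sum_{a,a'\in A_{R_0}}W(a)W(a')\sum_{|b|=R+O(1)}W(b)\,\one\{d(bax,ba'x)\le2r\}.$$
Equivalent pairs contribute $O(\eps)$. For the other pairs the indicator function is at most $(2r)^{s/2}\varphi_1(bax,ba'x)^{1/2}$. By Lemma \ref{transfer} they contribute $O(r^{s/2})$ for large $R$, with a constant independent of $\eps$ and $\Omega$. The proposition follows with $\tau=s/4$.\hfill$\square$

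\section{Classification of horospherical measures and examples}\label{s6}

In this section $X$ is compact. Each $Z_K$ is then finite. Indeed, it is fixed pointwise by a finite index subgroup $\Gamma'$, which is finitely generated. If $x$ and $\exp(v)x$ are fixed by $\Gamma'$ and $v$ is small, then $\Gamma'$ fixes $v$, so $v=0$. The fixed set of $\Gamma'$ is thus closed and discrete.

The difficulty is that a horospherical measure might concentrate near a finite orbit at very negative levels. We first study the linear model of this situation.

\subsection{Norms on a sphere do not concentrate}

\begin{lemma}\label{norms}
Assume that $\rho$ is not resonant. Let $L>0$, $Y=V\setminus\{0\}$, and let $\BB$ consist of the sets $\{v:s\le\log\|v\|\le s+L\}$, $s\in\R$. Then $q(Y,\BB)=0$.
\end{lemma}

\begin{proof}
\emph{Step 1.} As in \cite{AMS}, there is a finite set $\Sigma_0\subset\Gamma$ such that for all $g\in\Gamma$, $z\in\bN$ and $v\in V$, some $u\in\Sigma_0$ satisfies
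\begin{equation}\label{connect}
\sigma(gu,z)=|g|+O(1),\qquad\|guv\|\asymp\|g\|\,\|v\|.
\end{equation}
By compactness it is enough to show the following. Given $\zeta,z\in\bN$, a nonzero endomorphism $A$ of $V$ and $v\ne0$, there is $u$ with $(\zeta|uz)<\infty$ and $Auv\ne0$. The elements which violate the first condition lie in a coset of a cyclic group. Those which satisfy the second are Zariski dense in the identity component of the Zariski closure of $\Gamma$ in $GL(V)$, by strong irreducibility. This component is not abelian, so $u$ exists.

\emph{Step 2.} Choose $\gamma_1,\gamma_2$ with $\chi(\gamma_1)/\ell(\gamma_1)\ne\chi(\gamma_2)/\ell(\gamma_2)$. Let $K$ and $L'$ be given, and let $n$ be large. For $1\le i\le K$ put $a_i=in$ and $b_i=\lfloor(K-i)n\,\ell(\gamma_1)/\ell(\gamma_2)\rfloor$. Given $(z,v)$, two applications of \eqref{connect} provide elements $u_i\in\gamma_2^{b_i}\Sigma_0\gamma_1^{a_i}\Sigma_0$ such that
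$$\sigma(u_i,z)=Kn\,\ell(\gamma_1)+O(1),\qquad\log\frac{\|u_iv\|}{\|v\|}=a_i\chi(\gamma_1)+b_i\chi(\gamma_2)+o(n).$$
The term $O(1)$ does not depend on $K$ or $n$, and the term $o(n)$ is uniform in $(z,v)$. If $n$ is large, the numbers $\log\|u_iv\|$ are more than $L'$ apart.

\emph{Step 3.} Let $(g_n)$ be the left random walk of law $\mu$. For each unit vector $v$, the number $\inf_n\|g_nv\|/\|g_n\|$ is almost surely positive \cite[Proposition 4.21]{BQ4}. It is a $1$-Lipschitz function of $v$. By compactness, for every $\eta>0$ there is $\delta>0$ such that this number is less than $\delta$ with probability at most $\eta$, whatever $v$ is. Apply the Markov property at the first time when $\|g_nv\|<\delta\|g_n\|$. With Lemma \ref{green} this gives
$$\GG_{z,t}\{g:\|gv\|<\delta\|g\|\,\|v\|\}\lesssim\eta\qquad\text{for all }z,t,v.$$

Take $L'=L+|\log\delta|$ in Step 2. For $B\in\BB$ the sets
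$$E_i=\{g:gu_iv\in B,\ \|gu_iv\|\ge\delta\|g\|\,\|u_iv\|\}$$
are disjoint. By Lemma \ref{green}, $\sum_ih_B(u_i(z,t,v))\lesssim1+\log K+\eta K$. Lemma \ref{max} concludes the proof, since $K$ and $\eta$ are arbitrary.
\end{proof}

\subsection{No concentration near finite orbits}

\begin{lemma}\label{near}
Assume that $\rho$ is not resonant. Let $Z\subset X$ be finite and invariant, and let $m$ be a horospherical measure with $m(\HH\times Z)=0$. There is $s>0$ such that $\lambda_j\{d(\cdot,Z)\le\eps\}\lesssim\eps^s$, uniformly in $j$.
\end{lemma}

\begin{proof}
Assume that $m_\HH\le\nu\otimes dt$. Fix a small $r_0$ and identify a punctured neighborhood $U$ of $Z$ with $Z\times\{0<\|v\|<r_0\}$, by $(y,v)\mapsto\exp(v)y$. Let $Q$ be the transition kernel of the linear walk on $\HH\times U$, killed as soon as $\|v\|\ge r_0$. Let $m_U$ be the restriction of $m$ to $\HH\times U$. Stationarity gives
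$$m_U=m_UQ+\omega,\qquad\omega=\sum_a\mu(a)\omega_a.$$
Here $\omega_a\le a_*m$ is the mass that $a$ brings into $U$, either from outside $U$ or from a point with $\|av\|\ge r_0$. In both cases the starting point is at distance $\gtrsim\|a\|^{-1}$ from $Z$. So $\omega_a$ is carried by $\{\|v\|\gtrsim e^{-C|a|}\}$. Iterating, we get
$$m_U=\sum_{k\ge0}\omega Q^k+m_\infty,\qquad m_\infty Q=m_\infty,$$
where $m_\infty$ is the decreasing limit of $m_UQ^k$.

\emph{The mass coming from outside.} The measure $\omega_a$ has mass at most $1$ on each unit interval of levels. An element $g$ can reach the levels $(j-1,j]$ from $O(1+|g|)$ such intervals. By the Cauchy--Schwarz inequality and \eqref{exp}, for small $s$,
$$\int_{j-1<t\le j}\|v\|^{-s}\,d(\omega_aQ^k)\lesssim\sup_{\|v\|\gtrsim e^{-C|a|}}\sum_g\mu^{*k}(g)(1+|g|)\|gv\|^{-s}\lesssim(1+k)e^{-ck}e^{Cs|a|}.$$
This is summable in $k$, and in $a$ against $\mu$ if $s$ is small. So the first term of the decomposition satisfies the required bound.

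\emph{The mass which has always been near $Z$.} We show that $m_\infty=0$. Let $\Delta$ be the set where $j-1<t\le j$ and $\log\|v\|$ lies in a given compact interval. Let $\PP$ refer to the linear action, and let $h^*(i)$ be the supremum of $\sum_k\PP^k\one_\Delta$ over the levels in $(j+i-1,j+i]$. By Lemmas \ref{green} and \ref{norms}, $h^*$ is bounded and $h^*(i)\to0$ as $|i|\to\infty$. For every $k$ we have $m_\infty(\Delta)\le m_\infty(\PP^k\one_\Delta)$. Average over $k<n$, and use \eqref{ld} to discard the elements of length greater than $Dn$. We obtain
$$m_\infty(\Delta)\le\frac1n\sum_{|i|\le Dn+1}h^*(i)+O(e^{-n})\longrightarrow0.$$
Countably many such sets $\Delta$ cover $\HH\times U$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}

An equivariant map defines a horospherical measure. There are countably many finite orbits, and we have seen that the part carried by each of them has the required form. Remove these parts, and call $m$ what remains. By Proposition \ref{key} it is enough to prove that the slices of $m$ are regular.

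Let $R$ be a large integer. For every $\xi$ there is $b\in A_R$ with $(b|\xi)\ge R-C$. On the set of $\xi$ satisfying this inequality we have $m=k_b^{-1}b_*m\asymp W(b)\,b_*m$, and $b^{-1}$ lowers the level by $R+O(1)$. Hence for every ball $B$ of radius $r$,
$$\lambda_j(B)\lesssim\sum_{|i-j+R|\le C}\int S_R^x(B)\,d\lambda_i(x).$$
Let $\eta>0$, and let $K$ be given by Proposition \ref{dim}. Split the integral according to whether $d(x,Z_K)\ge\eps$ or not. Let $R\to\infty$, using Proposition \ref{dim} on the first set and Lemma \ref{near} on the second. This yields
$$\lambda_j(B)\lesssim r^\tau+\eta+C_K\eps^s.$$
If there is no finite orbit, the last term is absent and Lemma \ref{near} is not needed. Let $\eps\to0$ and then $\eta\to0$. The slices are regular.\hfill$\square$

\subsection{The foliated horospherical foliation}\label{examples}

\paragraph{Proof of Corollary \ref{D}.} A transverse invariant measure is a $\Gamma$-invariant Radon measure on $\HH\times X$. Its projection to $\HH$ is an invariant Radon measure. By the theorem of Bowen and Marcus \cite{BM}, this projection is a multiple of the transverse Margulis measure $e^{Pt}\nu\otimes dt$, where $F=0$. The conditional measures on $X$ form an equivariant map, and Theorem \ref{C} gives the first item.

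For the second item it remains to see that $\rho$ is not resonant. The Zariski closure of $(\Ad\,j,\Ad\,\rho)(\Gamma)$ projects onto two simple adjoint groups. It is not the graph of an isomorphism, so it is the whole product by Goursat's lemma. By Benoist's theorem \cite{Ben}, the Jordan projections of its elements coming from $\Gamma$ span the Cartan subspace of the product. So $\chi$ and $\ell$ satisfy no linear relation.\hfill$\square$

\paragraph{A resonant example.} Let $M$ be a hyperbolic surface, $G=PSL_2(\R)$, $\rho=j$ and $X=G/j(\Gamma)$. The identity coset $x_0$ is a fixed point. The space $\HH$ is equivariantly identified with a nonzero nilpotent orbit in the Lie algebra, by a map $\eta\mapsto v_\eta$. Then $\eta\mapsto\delta_{\exp(v_\eta)x_0}$ is equivariant and is not constant. So the hypothesis of Theorem \ref{C} cannot be dropped. Theorems \ref{A} and \ref{B} still hold in this example.

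\paragraph{Remark.} The random walk of Proposition \ref{walk} cannot in general have finite support. For a hyperbolic surface and $F=0$ its hitting measure is the Lebesgue measure. This is impossible for a finitely supported walk, by the recent theorems of B\'enard \cite{Be} and of Kosenko and Tiozzo \cite{KT}.

\appendix
\section*{Appendix. Construction of the random walk}
\setcounter{section}{1}\setcounter{equation}{0}

We prove Proposition \ref{walk} by the greedy method of \cite{CM}; see also \cite{LNP}.

\paragraph{Sums over a shell.} For $\xi\in N(\infty)$ and integers $n\ge1$, $i\ge0$, we have
\begin{equation}\label{tail}
\sum_{g\in A_n,\ i\le n-(g|\xi)<i+1}W(g)k_g(\xi)\lesssim e^{-c_2i}
\end{equation}
for some $c_2>0$. Indeed, let $p$ be the point of $[o,\xi)$ at distance $n-i$ from $o$. For $g$ in the sum, $d(p,go)=i+O(1)$, and (W1) gives $W(g)k_g(\xi)\asymp w(go,p)w(p,go)$. The second factor is $\lesssim e^{-ci}$, and the sum of the first is bounded by (W3). Moreover some $g\in A_n$ has $go$ within $1/2$ of $[o,\xi)$, and this element satisfies $W(g)k_g(\xi)\asymp1$.

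\paragraph{The construction.} For $g\ne e$ let $\xi_g$ be the endpoint of the ray from $o$ through $go$. Let $\eps>0$ be small. Put $u_0=1$ and define, by induction on $n\ge1$,
$$\mu(g)=\eps\,u_{n-1}(\xi_g)W(g)\quad(g\in A_n),\qquad u_n=u_{n-1}-\sum_{g\in A_n}\mu(g)k_g.$$
Thus $u_n=(1-\eps f_n)u_{n-1}$, where
$$f_n(\xi)=\sum_{g\in A_n}\frac{u_{n-1}(\xi_g)}{u_{n-1}(\xi)}W(g)k_g(\xi).$$
We claim that for $B$ large, and then $\eps$ small, we have for all $n$
\begin{equation}\label{ind}
B^{-1}\le f_n\le B,\qquad|f_n(\xi)-f_n(\xi')|\le Be^{-\alpha((\xi|\xi')-n)}.
\end{equation}
Assume this for smaller indices, and put $s=(\xi|\xi')$. Summing over those indices gives
$$\Big|\log\frac{u_{n-1}(\xi)}{u_{n-1}(\xi')}\Big|\le\begin{cases}C\eps B(1+n-s)&\text{if }s\le n,\\ C\eps Be^{-\alpha(s-n)}&\text{if }s\ge n.\end{cases}$$
Choose $\eps$ with $C\eps B\le\min\{1/2,c_2/2\}$. We have $(\xi_g|\xi)\ge(g|\xi)-C$. So \eqref{tail} and the remark after it bound $f_n$ from above and below by constants independent of $B$. If $s\ge n$, the last display and (W2) show that the logarithm of each term of $f_n$ changes by $O(e^{-\alpha(s-n)})$ between $\xi$ and $\xi'$, again independently of $B$. If $s\le n$, the second inequality of \eqref{ind} follows from the first. This proves the claim.

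It follows that $0<u_n\le(1-\eps/B)^n$. Hence $\sum\mu(g)k_g=1$, and $\mu(A_n)$ decays exponentially. Integrating against $\nu$ shows that $\mu$ is a probability measure.

\paragraph{The Green function.} For $g\in A_n$ we have $(\mu*W)(g)=W(g)\sum_a\mu(a)k_a(go)$. If $a\in A_i$ with $i<n$, then $k_a(go)\ge(1-Ce^{-\alpha(n-i)})k_a(\xi_g)$ by (W2). Therefore
$$W(g)-(\mu*W)(g)\le W(g)\Big(u_{n-1}(\xi_g)+C\sum_{i<n}e^{-\alpha(n-i)}u_{i-1}(\xi_g)\Big)\lesssim\mu(g),$$
provided that $(1-\eps B)^{-1}\le e^{\alpha/2}$. So $W\le\mu*W+C(\mu+\delta_e)$. The walk is transient since $\Gamma$ is not amenable, and $W$ vanishes at infinity, so $\mu^{*n}*W\to0$ pointwise. Iterating the inequality gives $W\lesssim\GG$.

Conversely, $k_{g_n}(\xi)$ is a positive martingale along the right random walk $(g_n)$. The probability of visiting $g$ is thus at most $k_g(\xi_g)^{-1}=W(g)$, and $\GG(g)\le\GG(e)W(g)$. Finally we replace $\mu$ by $(\mu+\delta_e)/2$. This preserves the identity $\sum\mu(g)k_g=1$ and doubles $\GG$.\hfill$\square$

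\end{document}
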